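\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}

\title{All solutions of the area equation\\ of a self-similar fragmentation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\G{\mathbb{G}}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\x{{\bf x}}
\def\X{{\bf X}}
\def\f{{\mathcal F}}
\def\T{{\mathcal T}}
\def\ind{{\bf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\maketitle

\begin{abstract}
Bertoin showed that the law of the area of a self-similar fragmentation with negative index and no erosion solves an integro-differential equation, and that no other law with finite moments of all orders does. We describe all probability solutions, for every dislocation measure, every erosion rate and every index $\alpha<1$. In the non-geometric case, each of them is obtained by adding to the area a superposition of conditionally independent stable variables. Only one stable index occurs when the L\'evy measure of the Malthusian tagged fragment has a tail of order at most $y^{-1}\log y$. This order is optimal: under any larger one, a conservative fragmentation may admit a whole interval of indices. In particular, the classical description of the fixed points of the smoothing transform is false without an integrability assumption.
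\end{abstract}

{\bf Key words:} Self-similar fragmentation, area, smoothing transform, stable law, endogeny.

\section{Introduction}

The area under a normalized Brownian excursion is the integral over $t$ of the total length of the intervals on which the excursion exceeds $t$. These lengths form a self-similar fragmentation. This led Bertoin \cite{Be} to study the area
$$A=\int_0^\infty\sum_{i\geq1}X_i(t)\,\d t$$
of a general self-similar fragmentation $\X$ started from a unit mass. Recall from \cite{Be1,RFCP} that $\X$ takes values in the set of sequences $\x=(x_1,x_2,\ldots)$ with $x_1\geq x_2\geq\ldots\geq0$ and $\sum x_i\leq1$. Its law is specified by an index $\alpha$, an erosion rate $c\geq0$ and a dislocation measure $\nu$, which does not charge $(1,0,\ldots)$ and integrates $1-x_1$. We assume throughout that $\nu\neq0$ and
$$\beta:=1-\alpha>0.$$
(For $\alpha\geq1$ the area is infinite unless the homogeneous version of the process dies out.)

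Given a probability measure $\zeta$ on $\R_+$, let $\zeta_\x$ be the law of $\sum x_i^\beta B_i$, where the $B_i$ are i.i.d.\ with law $\zeta$. The {\it area equation} is
\begin{equation}\label{E}
\int_{\R_+}(1-c\beta a)f'(a)\,\zeta(\d a)=\int\nu(\d\x)\left(\langle\zeta,f\rangle-\langle\zeta_\x,f\rangle\right).
\end{equation}
Theorem 1 of \cite{Be} concerns the case $\alpha<0$, $c=0$. It states that the law $\eta$ of $A$ satisfies \eqref{E} for all ${\mathcal C}^1$ functions whose derivative grows at most polynomially, and is characterized by this property. Since polynomials are among the test functions, this is uniqueness among laws with finite moments of all orders. Our purpose is to solve \eqref{E} with no moment assumption.

When $\nu$ is finite and $c=0$, \eqref{E} is the fixed point equation of an inhomogeneous smoothing transform. The theory of such equations was developed by Durrett and Liggett \cite{DL}, Liu \cite{Liu}, Biggins and Kyprianou \cite{BK} and others; see \cite{BHK} for the related travelling waves of fragmentations. The most general results known to us are those of Alsmeyer, Biggins and Meiners \cite{ABM}, Alsmeyer and Meiners \cite{AM} and Alsmeyer and Mallein \cite{AMa}. They show that the fixed points are mixtures of stable (or semi-stable) laws of a single index, shifted by a minimal solution. They require that a Malthusian exponent exists and that the associated random walk has integrable steps. It is suggested in Section 3 of \cite{AMa} that the second requirement can be weakened.

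We first obtain a representation of all solutions which needs neither requirement. It allows a random superposition of stable laws with different indices. We then find the optimal tail condition under which this superposition reduces to one index; it is strictly weaker than integrability. The examples which prove optimality also show that the description of endogenous fixed points given in \cite{ABM}, in answer to Open Problem 18 of Aldous and Bandyopadhyay \cite{AB}, does not extend to all weights.

The three theorems are stated in Section 2, and proved in Sections 3, 4 and 5.

\section{Main results}

We call {\it solution} any probability measure $\zeta$ on $\R_+$ which satisfies \eqref{E} for $f(a)=\e^{-qa}$ and all $q>0$, with $f(\infty)=0$. For $p>0$ set
$$\Psi(p)=cp+\int\Big(1-\sum_{i\geq1}x_i^p\Big)\nu(\d\x)\in[-\infty,\infty),\qquad \theta=\inf\{p>0:\Psi(p)\geq0\}\in[0,1].$$
Thus $\Psi(p)=\Phi(p-1)$ in the notation of \cite{Be}. The fragmentation is {\it conservative} if $c=0$ and $\sum x_i=1$ for $\nu$-a.e.\ $\x$. In that case $\theta=1$ and $\Psi(1)=0$.

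Follow the locally largest fragment, that is, keep the largest piece at each dislocation. Let $y_1\geq y_2\geq\ldots$ be the positive masses of the pieces which are left aside. After rescaling, these pieces generate i.i.d.\ copies of the fragmentation. If $V$ is a functional of the fragmentation with its genealogy, $V^{(j)}$ denotes the same functional of the $j$-th copy. A functional $V$ with values in $[0,\infty)$ is {\it $p$-additive}, and a functional $W$ with values in the finite measures on $(0,\infty)$ is an {\it additive measure}, if respectively
$$V=\sum_jy_j^pV^{(j)},\qquad W(\d p)=\sum_jy_j^p\,W^{(j)}(\d p)\qquad\hbox{a.s.}$$
We say that $\X$ is {\it geometric with span $d>0$} if $d$ is the largest number such that a.s.\ all the $\log y_j$ belong to $d\Z$, and non-geometric if there is no such number. A {\it Bernstein function} will mean the Laplace exponent of a subordinator without killing.

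\begin{theorem}\label{T1} Let $\alpha<1$, $c\geq0$ and $\nu$ be arbitrary.

\noindent{\rm(i)} A solution exists if and only if $A<\infty$ a.s., and then $\eta$ is a solution. This is the case when $\Psi(\beta)>0$, and is not the case when $\Psi(\beta)<0$.

\noindent{\rm(ii)} Suppose that $A<\infty$ a.s. If $\X$ is non-geometric, then
\begin{equation}\label{rep}
\int\e^{-qa}\zeta(\d a)=\E\exp\left(-qA-\int q^{p/\beta}\,W(\d p)\right),\qquad q>0,
\end{equation}
defines a bijection between solutions $\zeta$ and additive measures $W$ carried by
$$J=\{p\in(0,\beta]:\Psi(p)\geq0\}.$$
If $\X$ is geometric with span $d$, the same holds with $W$ replaced by a family $(W_q)_{q>0}$ of such measures, with $W_{q\e^{\beta d}}=W_q$, for which $q\mapsto\int q^{p/\beta}W_q(\d p)$ is a.s.\ a Bernstein function.

\noindent{\rm(iii)} A solution with a finite moment of order $k>0$ satisfies \eqref{E} for every ${\mathcal C}^1$ function with $f'(a)=O(a^{k-1})$ as $a\to\infty$. If $\alpha<0$, all moments of $\eta$ are finite.
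\end{theorem}

In particular $\eta$ is the smallest solution for the stochastic order. It is also singled out by a weak condition on the tail.

\begin{corollary}\label{C1} If $\beta>\theta$, and so in particular if $\alpha<0$, then $\eta$ is the only solution such that $\zeta((a,\infty))=o(a^{-\theta/\beta})$ as $a\to\infty$.
\end{corollary}

Theorem \ref{T1} and Corollary \ref{C1} contain Theorem 1 of \cite{Be}. One cannot replace $o$ by $O$: for a conservative fragmentation with $\alpha<0$, the choice $W=\delta_1$ gives the sum of $A$ and an independent stable variable of index $1/\beta$.

We now ask which additive measures exist. When $\theta>0$ and $\Psi(\theta)=0$, put
$$\overline\Pi(y)=\int\nu(\d\x)\sum_{i\geq1}x_i^\theta\,\ind_{\{x_i<\e^{-y}\}},\qquad y>0.$$
This is the tail of the L\'evy measure of the fragment tagged according to the $\theta$-th power of the mass.

\begin{theorem}\label{T2} Assume that $\theta>0$, $\Psi(\theta)=0$ and
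\begin{equation}\label{tail}
\overline\Pi(y)=O(y^{-1}\log y)\qquad\hbox{as }y\to\infty.
\end{equation}
There is a $\theta$-additive variable $V$ with $\P(V>0)>0$, and it is unique up to a constant factor. Solutions exist if and only if $\beta>\theta$. Their Laplace transforms are then exactly the functions
$$q\mapsto\E\exp\left(-qA-\rho(q)V\right),$$
where $\rho(q)=bq^{\theta/\beta}$ with $b\geq0$ in the non-geometric case, and $\rho$ is any Bernstein function with $\rho(\e^{\beta d}q)=\e^{\theta d}\rho(q)$ in the geometric case.
\end{theorem}

For a conservative fragmentation $V=1$. For instance, the solutions for the Brownian fragmentation are the laws of the excursion area plus a multiple of an independent positive stable variable of index $2/3$. This example could also be deduced from Proposition \ref{P1} below and \cite{ABM,AM}. The hypotheses of these papers force $\int^\infty\overline\Pi(y)\d y<\infty$, which implies \eqref{tail}. They exclude, for example, the splitting into $N$ equal pieces with $\P(\log N>y)\sim1/y$, to which Theorem \ref{T2} applies.

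Our last result shows that the order in \eqref{tail} cannot be increased at all.

\begin{theorem}\label{T3} Let $\omega$ be any function with $\omega(y)\to\infty$ as $y\to\infty$. There is a conservative, non-geometric dislocation measure $\nu$ of total mass $1$, carried by partitions with finitely many pieces, such that
$$\overline\Pi(y)\leq\omega(y)\,y^{-1}\log y\qquad\hbox{for all large }y,$$
and with the following property. For every $p>1$ there is a functional $V_p$ of the fragmentation, with values in $(0,\infty)$, such that
$$q\mapsto\E\exp\left(-qA-q^{p/\beta}V_p\right)$$
is the Laplace transform of a solution whenever $p\leq\beta$. These solutions are distinct, and none is the law of the sum of $A$ and a multiple of an independent stable variable of index $1/\beta$.
\end{theorem}

For $\beta>1$, the weights $(x_i^\beta)$ of this example satisfy assumptions (A1)--(A3) and (A5) of \cite{ABM}, with characteristic exponent $1/\beta<1$. Yet the proof shows that $V_\beta$ is a non-zero endogenous fixed point of their smoothing transform. So assumption (A4) cannot be removed from Corollary 2.3 or Theorem 6.2 of \cite{ABM}.

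Outside the assumptions of Theorem \ref{T2}, we do not give a criterion in terms of $\nu$ for a given $p\in J$ to occur, nor for the finiteness of $A$ in the borderline case $\Psi(\beta)=0$.

\section{Proof of Theorem \ref{T1}}

We first turn \eqref{E} into a fixed point equation for a branching random walk, without approximating $\nu$. We then attach to each solution a random function which is additive along the tree. The main step, in Section 3.3, shows that every such function is a mixture of exponentials.

\subsection{Reduction to a fixed point equation}

We use the standard decomposition along the locally largest fragment. It comes from the Poissonian construction in Chapter 3 of \cite{RFCP}; see \cite{BCR} for a general treatment, where $A$ appears as a weighted length. Let $(t,\x(t))$ be the atoms of a Poisson measure with intensity $\d t\,\nu(\d\x)$. In the homogeneous time scale, the locally largest fragment has mass
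$$\chi(t)=\e^{-ct}\prod_{s\leq t}x_1(s),$$
and the $y_j$ are the positive numbers among the $\chi(t-)x_i(t)$, $i\geq2$. Note that $y_j\leq1/2$ and $\sum y_j\leq1$. Self-similar time runs at speed $\chi^{-\alpha}$, so this fragment contributes $A_\circ=\int_0^\infty\chi(t)^\beta\d t$ to the area.

Iterate with i.i.d.\ Poisson measures indexed by the Ulam tree, and let $\f_n$ be generated by those of generations $|v|<n$. Write $L_v=\e^{-S_v}$ for the initial mass of the individual $v$, so that $L_j=y_j$ and $S_v\geq|v|\log2$. Sums and products only run over individuals with $L_v>0$, and a superscript $(v)$ refers to the subtree of $v$. Then
$$A=\lim_{n\to\infty}A_n,\qquad A_n=\sum_{|v|<n}L_v^\beta A_\circ^{(v)}.$$
Let $\mu$ be the intensity of the point process $(S_j)$. At most $\e^K$ of its points lie in $[0,K]$. We have $\E\chi(t)^p=\e^{-t\psi(p)}$ with $\psi(p)=cp+\int(1-x_1^p)\nu(\d\x)\in(0,\infty)$, and the compensation formula gives
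$$m(p):=\int\e^{-py}\mu(\d y)=\frac1{\psi(p)}\int\nu(\d\x)\sum_{i\geq2}x_i^p=1-\frac{\Psi(p)}{\psi(p)}.$$

\begin{proposition}\label{P1} A probability measure on $\R_+$ with Laplace transform $\ell$ is a solution if and only if
\begin{equation}\label{FP}
\ell(q)=\E\Big(\e^{-qA_\circ}\prod_j\ell(qy_j^\beta)\Big),\qquad q>0.
\end{equation}
\end{proposition}

\proof Set $N(q)=\int\nu(\d\x)(1-\prod_{i\geq2}\ell(qx_i^\beta))$, which is nondecreasing, and
$${\mathcal G}(q)=-q\ell(q)-c\beta q\ell'(q)+\int\nu(\d\x)\Big(\prod_{i\geq1}\ell(qx_i^\beta)-\ell(q)\Big),\qquad{\mathcal G}(0)=0.$$
Being a solution means that ${\mathcal G}\equiv0$. We have $|q\ell'(q)|\leq1$ and $0\leq\ell(qx_1^\beta)-\ell(q)\leq1-x_1^\beta$, so ${\mathcal G}(q)$ is finite if and only if $N(q)$ is. For fixed $q$, put
$$P_t=\exp\Big(-q\int_0^t\chi(s)^\beta\d s\Big)\prod_{s\leq t}\prod_{i\geq2}\ell\big(q\chi(s-)^\beta x_i(s)^\beta\big).$$
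The right side of \eqref{FP} is $\E P_\infty$. If $N(q/2)=\infty$, then $P_\infty=0$ a.s.\ by Campbell's theorem, because $\chi^\beta>1/2$ near time $0$. Hence each of the two conditions in the statement forces $N$ to be finite everywhere, which we now assume.

By dominated convergence, ${\mathcal G}$ is continuous on $(0,\infty)$; it is also bounded on bounded sets. The process $P_t\,\ell(q\chi(t)^\beta)$ has integrable variation on compact intervals. The change of variables and compensation formulas give
\begin{equation}\label{dyn}
\E\left(P_t\,\ell(q\chi(t)^\beta)\right)=\ell(q)+\E\int_0^tP_s\,{\mathcal G}(q\chi(s)^\beta)\,\d s.
\end{equation}
If ${\mathcal G}\equiv0$, let $t\to\infty$; since $\chi(t)\to0$ we get \eqref{FP}. Conversely, under \eqref{FP} the Markov property shows that the left side of \eqref{dyn} equals $\E P_\infty=\ell(q)$. Dividing by $t$ and letting $t\to0$ yields ${\mathcal G}(q)=0$. \QED

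We shall also use the {\it $K$-truncated tree}, in which only steps $S_{vj}-S_v\leq K$ are kept. If $\mu([0,K])>1$, define $\theta_K>0$ by $\int_{[0,K]}\e^{-\theta_Ky}\mu(\d y)=1$. The sum of the $L_v^{\theta_K}$ over generation $n$ of this tree is a martingale. It is bounded in $L^2$, since offspring numbers are bounded and $L_v\leq2^{-|v|}$. By the usual argument on extinction probabilities, its limit $Y_K$ is a.s.\ positive on the survival event of the truncated tree.

\begin{lemma}\label{L1} If $\Psi(\beta)>0$, then $\E A=1/\Psi(\beta)$. If $\alpha<0$, all moments of $A$ are finite. On the event $\{\sum_vL_v^\beta=\infty\}$ we have $A=\infty$ a.s., and this event has positive probability if $\Psi(\beta)<0$.
\end{lemma}

\proof First, $\E A=\psi(\beta)^{-1}\sum_nm(\beta)^n$. Next, $\E A_\circ^k\leq k!/\psi(\beta)^k$ by the Markov property. For $\beta>1$ we have $\sum_{|v|=n}L_v^\beta\leq2^{-n(\beta-1)}$, so Minkowski's inequality given $\f_n$ yields $\|A_{n+1}-A_n\|_k\leq2^{-n(\beta-1)}\|A_\circ\|_k$.

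Let $b=-\log\E\e^{-A_\circ}>0$. By Jensen's inequality $\E\e^{-sA_\circ}\leq\e^{-bs}$ for $s\leq1$. Hence
$$\exp\Big(-A_n+b\sum_{k<n}\Big(1\wedge\sum_{|v|=k}L_v^\beta\Big)\Big)$$
is a positive supermartingale. It is a.s.\ bounded, which proves the third claim. Finally, if $m(\beta)>1$, then $\theta_K>\beta$ for large $K$, and $\liminf_n\sum_{|v|=n}L_v^\beta\geq Y_K$. \QED

\subsection{Solutions and cascades}

We call {\it cascade} a functional $z$ with values in the continuous functions $\R\to[0,\infty)$ vanishing at $+\infty$, such that a.s.
$$z(x)=\sum_jz^{(j)}(x+S_j)\qquad\hbox{for all }x\in\R.$$
The next lemma is essentially the disintegration result of \cite[Sections 3 and 4]{AM}. We include its short proof.

\begin{lemma}\label{L2} If a solution exists, then $A<\infty$ a.s. If $A<\infty$ a.s., the formula $\ell(q)=\E\,\e^{-qA-Z(q)}$ defines a bijection between solutions and random Bernstein functions $Z$ such that $x\mapsto Z(\e^{-\beta x})$ is a cascade. Moreover
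\begin{equation}\label{Z}
Z(q)=-\lim_{n\to\infty}\sum_{|v|=n}\log\ell(qL_v^\beta)\qquad\hbox{a.s.}
\end{equation}
The same holds for equation \eqref{FP} with $A_\circ$ and $A$ replaced by $0$.
\end{lemma}

\proof Let $\ell$ satisfy \eqref{FP} and put $Z_n(q)=-\sum_{|v|=n}\log\ell(qL_v^\beta)$. Then $\e^{-qA_n-Z_n(q)}$ is a bounded martingale with mean $\ell(q)$. Thus $\ell(q)\leq\E\e^{-qA}$, and letting $q\to0$ gives $A<\infty$ a.s. By concavity of $-\log\ell$,
\begin{equation}\label{conc}
Z_n(q)\leq Z_n(q')\leq(q'/q)Z_n(q),\qquad q\leq q'.
\end{equation}
So a.s.\ $Z_n(q)$ converges for all $q$ to some $Z(q)$, and $\ell(q)=\E\e^{-qA-Z(q)}$. Letting $q\to0$ gives $Z(0+)=0$, so $Z$ is finite and continuous by \eqref{conc}. It is a Bernstein function, being also the limit of $\sum_{|v|=n}(1-\ell(qL_v^\beta))$.

By Fatou's lemma, $Z(q)\geq\widetilde Z(q):=\sum_jZ^{(j)}(qy_j^\beta)$. But $\E\e^{-qA-\widetilde Z(q)}=\ell(q)$ by \eqref{FP}. So a.s.\ equality holds for rational $q$, and then for all $q$ by monotonicity.

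Conversely, given $Z$, the function $\ell(q)=\E\e^{-qA-Z(q)}$ is the Laplace transform of a probability measure, and
$$\E\left(\e^{-qA-Z(q)}\mid\f_n\right)=\e^{-qA_n}\prod_{|v|=n}\ell(qL_v^\beta).$$
The case $n=1$ gives \eqref{FP}, and $n\to\infty$ gives \eqref{Z}. \QED

\subsection{Cascades are mixtures of exponentials}

If $\mu=0$, every cascade vanishes. Otherwise let $\G$ be the closed group generated by the support of $\mu$, which is $d\Z$ in the geometric case and $\R$ otherwise.

\begin{proposition}\label{P2} Let $z$ be a cascade. For every $x\in\R$ there is a unique additive measure $W$ such that
$$z(y)=\int\e^{-py}\,W(\d p)\qquad\hbox{for all }y\in x+\G.$$
It is carried by $\{p>0:m(p)\leq1\}$.
\end{proposition}

Earlier proofs, such as those in \cite{DL,BK,AMa}, use integrability assumptions to obtain a harmonic function for $\mu$, and then a theorem of Choquet--Deny type. In general $z$ is only superharmonic. What replaces harmonicity is that the defect is again a cascade, so that the inequality can be iterated.

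For $g:\R\to[0,1]$ and $K\leq\infty$, set
$$\T_Kg(x)=\E\Big(1-\prod_{j:S_j\leq K}(1-g(x+S_j))\Big).$$
If $s=\sum s_j$ with $s_j\in[0,1]$, then $1-\prod(1-s_j)\geq1-\e^{-s}\geq s(1-s)$. Hence, for $K<\infty$,
\begin{equation}\label{lin}
\T_Kg(x)\geq\Big(1-\e^K\sup_{y\geq x}g(y)\Big)\int_{[0,K]}g(x+y)\mu(\d y).
\end{equation}
To a cascade $z$ we attach the function $g(x)=\E(1-\e^{-z(x)})$. It satisfies $g=\T_\infty g$ and $g(+\infty)=0$. Since $\prod_{|v|=n}(1-g(x+S_v))=\E(\e^{-z(x)}\mid\f_n)$ and $S_v\geq n\log2$, we have for each $x$
\begin{equation}\label{Gn}
G_n(x):=\sum_{|v|=n}g(x+S_v)\longrightarrow z(x)\qquad\hbox{a.s.}
\end{equation}

\begin{lemma}\label{L3} Let $\sigma$ be the restriction of $\mu$ to a bounded interval, and write $\sigma z(x)=\int z(x+y)\sigma(\d y)$. If $z$ is a cascade, so are $\sigma z$ and $z-\sigma z$.
\end{lemma}

\proof Both functions are continuous, vanish at $+\infty$, and satisfy the cascade identity by Tonelli's theorem. It remains to see that $z\geq\sigma z$. Let $[0,K]$ carry $\sigma$. Apply $g\geq\T_Kg$ and \eqref{lin} at the points $x+S_v$, $|v|=n$, and sum. This gives
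$$G_n(x)\geq(1-o(1))\int G_n(x+y)\sigma(\d y).$$
By Fubini's theorem, a.s.\ \eqref{Gn} holds at $x+y$ for $\sigma$-a.e.\ $y$. Fatou's lemma gives $z(x)\geq\sigma z(x)$ a.s., and continuity extends this to all $x$ simultaneously. \QED

\noindent{\bf Proof of Proposition \ref{P2}:}\hskip10pt Iterate Lemma \ref{L3}. Almost surely, for all restrictions $\sigma_1,\ldots,\sigma_k$ of $\mu$ to bounded intervals with rational endpoints and all integers $a_i,b_i\geq0$,
$$\prod_{i=1}^k\sigma_i^{a_i}(1-\sigma_i)^{b_i}\,z\geq0\quad\hbox{on }\R.$$
Fix such a realization, and note that the operators $\sigma_i$ commute. The theorem of Hildebrandt and Schoenberg \cite{HS} states that a linear form on $\R[t_1,\ldots,t_k]$ which is nonnegative on all products $\prod t_i^{a_i}(1-t_i)^{b_i}$ is the integral against a positive measure on $[0,1]^k$. Such a form is nonnegative on squares. Therefore $Q(\sigma_1,\ldots,\sigma_k)^2z\geq0$ for every real polynomial $Q$.

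The same is true after normalizing each $\sigma_i\neq0$ to mass $1$. Shrink the intervals to points of the support of $\mu$ and use the continuity of $z$. We obtain
\begin{equation}\label{pd}
\sum_{i,j}c_ic_j\,z(x+s_i+s_j)\geq0
\end{equation}
for all real $x$ and $c_i$, and all $s_i$ in the additive semigroup generated by the support of $\mu$. Every finite subset of the group generated by this support is a translate of a subset of the semigroup. As $x$ is arbitrary and $z$ is continuous, \eqref{pd} holds for all $s_i\in\G$.

Let $s>0$ belong to $\G$. By \eqref{pd} at $x$ and at $x+s$, and Stieltjes' criterion, $(z(x+ns))_{n\geq0}$ is the moment sequence of a measure $w_x$ on $\R_+$. This sequence tends to $0$, so $w_x$ is carried by $[0,1)$ and is unique. By uniqueness $w_x(\d t)=t^nw_{x-ns}(\d t)$ for $n\geq1$. Hence $w_x(\{0\})=0$ and $z(x+ns)=\int t^nw_x(\d t)$ for all $n\in\Z$. The substitution $t=\e^{-ps}$ gives a unique finite measure $W$ on $(0,\infty)$ which represents $z$ on $x+s\Z$, and $W$ depends measurably on $z$.

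If $\G=d\Z$, take $s=d$. If $\G=\R$, the measures obtained for $s=2^{-k}$, $k\geq0$, coincide by uniqueness, and the representation extends to $\R$ by continuity.

Since $S_j\in\G$, the measure $\sum_jy_j^pW^{(j)}(\d p)$ also represents $z$ on $x+\G$. So $W$ is additive. Finally, let $\sigma$ be the restriction of $\mu$ to $[0,K]$. The cascade $z-\sigma z$ is represented by the signed measure $(1-\int\e^{-py}\sigma(\d y))W(\d p)$, which must therefore be positive. Letting $K\to\infty$ gives $m\leq1$, $W$-a.e. \QED

\noindent{\bf Remark.} Proposition \ref{P2} holds for every branching random walk on $\R$ such that $\inf_{|v|=n}S_v\to\infty$ a.s. It suffices to truncate by keeping the children with $j\leq K$ and $|S_j|\leq K$, and to take for $\sigma$ the restrictions of their intensity. It thus applies to smoothing transforms whose weights may exceed $1$.

\subsection{End of the proof}

Part (i) of Theorem \ref{T1} follows from Lemma \ref{L1} and Lemma \ref{L2} with $Z=0$.

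For (ii), apply Proposition \ref{P2} to $z(x)=Z(\e^{-\beta x})$. By \eqref{conc}, $z(x-y)\leq\e^{\beta y}z(x)$ for $y\geq0$, so the representing measures do not charge $(\beta,\infty)$. This gives \eqref{rep}. Conversely, for $W$ or $(W_q)$ as in the statement, the inner integral in \eqref{rep} is a Bernstein function of $q$ which yields a cascade. Injectivity follows from \eqref{Z} and the uniqueness in Proposition \ref{P2}.

For (iii), let $B,B_2,B_3,\ldots$ be i.i.d.\ with law $\zeta$, and put $B_\x=\sum_{i\geq2}x_i^\beta B_i$. Letting $q\to0$ in ${\mathcal G}(q)=0$ gives $N(0+)=0$, so $B_\x<\infty$ a.s.\ for $\nu$-a.e.\ $\x$. Set
$$\gamma_-(a)=\int\nu(\d\x)\P(x_1^\beta B<a\leq B),\qquad\gamma_+(a)=\int\nu(\d\x)\P(x_1^\beta B<a\leq x_1^\beta B+B_\x).$$
By Fubini's theorem, the right side of \eqref{E} equals $\int f'\gamma_-\,\d a-\int f'\gamma_+\,\d a$ whenever these two integrals converge absolutely. They do for $f(a)=\e^{-qa}$, and uniqueness of Laplace transforms gives
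$$\zeta(\d a)+\gamma_+(a)\d a=c\beta a\,\zeta(\d a)+\gamma_-(a)\d a.$$
Hence \eqref{E} holds as soon as $f'$ is integrable for the measure on the right. For $0<s\leq k$, this measure gives $a^{s-1}$ the finite integral $s^{-1}\psi(s\beta)\E B^s$. We conclude since $|f'(a)|\leq C(a^{k-1}+a^{(k\wedge1)-1})$. \QED

\noindent{\bf Proof of Corollary \ref{C1}:}\hskip10pt By monotone convergence $m(\theta)\leq1$. So $m(\beta)<1$, and $\eta$ has a finite mean and satisfies the tail condition. For any solution, this condition implies $-\log\ell(q)=o(q^{\theta/\beta})$ as $q\to0$. The supermartingale $\sum_{|v|=n}L_v^\theta$ is a.s.\ bounded, so $Z=0$ by \eqref{Z}. \QED

\section{Proof of Theorem \ref{T2}}

We work under the assumptions of Theorem \ref{T2}. We first bound the function $g$ attached to a monotone cascade. This bound plays the role of the tameness estimate in \cite{AMa}. We use it to exclude the exponents $p>\theta$, and then to prove existence and uniqueness at $p=\theta$. The letter $C$ denotes constants which may change from line to line.

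\subsection{An a priori bound}

Let $(\xi_n)$ be a random walk started from $0$ with step law $F(\d y)=\e^{-\theta y}\mu(\d y)$. Recall the many-to-one formula: summing a function of the ancestral steps over generation $n$, with weights $\e^{-\theta S_v}$, gives on average its expectation for the first $n$ steps of $\xi$. Write $\overline F(y)=F((y,\infty))$. As $m(\theta/2)>1$, we may fix $h\geq1$ and then $\delta\in(0,\e^{-h})$ such that
$$\overline F(h)\leq\frac12,\qquad(1-\e^h\delta)\int_{[0,h]}\e^{-\theta y/2}\mu(\d y)\geq1.$$
Set $a=\theta/4$ and
$$\lambda(y)=\int_{[0,y]}sF(\d s),\qquad\phi(y)=\frac{\overline F(y\vee h)}{\lambda(y\vee h)},\qquad I(x)=\int_0^x\phi(y)\d y.$$
The function $\phi$ is nonincreasing.

\begin{lemma}\label{L4} We have $\overline F(y)=O(y^{-1}\log y)$ and $I(x)=o(\log x)$. Moreover, for each $\varepsilon\in(0,1/12]$ there are arbitrarily large $x$ with $I(x^{1+\varepsilon})-I(2x)\leq6\varepsilon$.
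\end{lemma}

\proof By the compensation formula, $\mu$ is the convolution of the potential measure of $-\log\chi$, whose Laplace transform is $1/\psi$, with $\int\nu(\d\x)\sum_{i\geq2}\delta_{-\log x_i}$. Therefore
$$\overline F(y)\leq\frac{\overline\Pi(y/2)}{\psi(\theta)}+\frac{\psi(\theta)}{\psi(\theta/2)}\,\e^{-\theta y/4},$$
which is the first claim. Put $H(y)=\int_0^y\overline F(s)\d s=\lambda(y)+y\overline F(y)$, so that $H(y)=O(\log^2y)$.

If $F$ has a finite mean, $I$ is bounded. Otherwise fix $t\geq h$. For large $x$ we have $y\overline F(y)\leq C\log x$ on $[0,x]$. The part of $[t,x]$ where $H\leq2C\log x$ contributes at most $2C\log x/\lambda(t)$ to $I(x)$. On the remaining part $\lambda\geq H/2$, so $\phi\leq2H'/H$ and the contribution is $O(\log\log x)$. Since $\lambda(t)\to\infty$ as $t\to\infty$, we get $I(x)=o(\log x)$.

As $H(y)=O(\log^2y)$, there are arbitrarily large $x$ with $H(x^{1+\varepsilon})\leq(1+\varepsilon)^3H(x)$. For such $x$ and $2x\leq y\leq x^{1+\varepsilon}$,
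$$y\overline F(y)\leq2(H(y)-H(y/2))\leq6\varepsilon H(y)\leq H(y)/2.$$
So again $\phi\leq2H'/H$, and integration gives the last claim. \QED

\begin{lemma}\label{L5} Let $K\in[h,\infty]$, and let $g:\R\to[0,1]$ be nonincreasing, with $g=\T_Kg$ and $g(0)\leq\delta$. Put $D(x)=\e^{\theta x}g(x)$. With $C$ independent of $g$ and $K$:

\noindent{\rm(i)} $D(x)\leq C\e^{CI(x)}$ for $0\leq x\leq2K$.

\noindent{\rm(ii)} If $K=\infty$ and $D$ is nondecreasing, then for $h/a\leq w\leq x$,
$$D(x)\leq D(w)\exp\left(C\e^{-aw}+C(I(x)-I(aw/2))\right).$$
\end{lemma}

\proof By $g\geq\T_hg$, \eqref{lin} and the choice of $\delta$, the function $\e^{\theta x/2}g(x)$ is superharmonic on $\R_+$ for a random walk with steps in $[\log2,h]$. Start this walk at $0$ and stop it when it enters $(x-h,x]$. We get $\delta\geq\e^{\theta(x-h)/2}g(x)$, whence $g(x)\leq\e^{-2ax}$ for $x\geq0$. A second use of \eqref{lin} now gives
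\begin{equation}\label{super}
D(s)\geq(1-\e^{-as})\int_{[0,r]}D(s+y)F(\d y),\qquad0\leq r\leq as\wedge K.
\end{equation}

Consider the Markov chain $(R_n)$ started at $w$ whose step from $s$ has the law $F$ conditioned on $[0,r(s)]$, run up to a time $\tau$. We make the following choices.
\begin{itemize}
\item For (i), we may assume $x\geq h/a$. Take $w=h/a$, $r(s)=as\wedge(x-s)$ and $\tau=\inf\{n:R_n>x-h\}$. Then $R_\tau\leq x$, so $D(R_\tau)\geq\e^{-h}D(x)$.
\item For (ii), take $r(s)=as$ and $\tau=\inf\{n:R_n\geq x\}$. Then $R_\tau\leq2x$ and $D(R_\tau)\geq D(x)$.
\end{itemize}
In both cases $\tau$ is bounded, and $h\leq r(R_n)\leq K$ for $n<\tau$. Iterating \eqref{super}, and using $1-t\geq\e^{-2t}$ for $t\leq1/2$, we obtain
\begin{equation}\label{iter}
D(w)\geq\E\Big(D(R_\tau)\exp\Big(-2\sum_{n<\tau}\big(\e^{-aR_n}+\overline F(r(R_n))\big)\Big)\Big).
\end{equation}
The steps are at least $\log2$, so $\sum\e^{-aR_n}\leq C\e^{-aw}$. The mean step from $s$ is at least $\lambda(r(s))$, and $r(s)\leq2r(R_n)$ for $s\in[R_n,R_{n+1}]$. Hence
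$$\E\sum_{n<\tau}\overline F(r(R_n))\leq\E\sum_{n<\tau}(R_{n+1}-R_n)\phi(r(R_n))\leq\E\int_w^{R_\tau}\phi(r(s)/2)\,\d s.$$
This is at most $(2+2/a)I(x)$ in case (i), and at most $(2/a)(I(x)-I(aw/2))$ in case (ii). Insert the lower bound on $D(R_\tau)$ in \eqref{iter} and apply Jensen's inequality. \QED

By Lemmas \ref{L4} and \ref{L5}(i), and subadditivity of $x\mapsto x^{1-\gamma}$, we have for every $\gamma\in(0,1)$
\begin{equation}\label{poly}
D(x)\leq C_\gamma(1+x)^\gamma\quad(0\leq x\leq2K),\qquad\E\,\xi_n^{1-\gamma}\leq C_\gamma n.
\end{equation}

\subsection{Exclusion of the larger exponents}

\begin{lemma}\label{L6} An additive measure $W$ carried by a fixed bounded interval gives no mass to $(\theta,\infty)$.
\end{lemma}

The idea is that a cascade with exponents above $\theta$ lives on lines of descent which make long steps with positive frequency, and \eqref{poly} shows that such lines carry no mass.

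\medskip
\proof Fix $p_0>\theta$ and consider the nonincreasing cascade $z(x)=\int_{[p_0,\infty)}\e^{-px}W(\d p)$. After multiplying $W$ by a small constant we may assume $g(0)\leq\delta$, so that \eqref{poly} holds for all $x\geq0$. Since $m(p_0)<1$, we can choose $b$ and $K$ with
$$m(p_0)<b<F([0,K]).$$
Call a step short if it is at most $K$. Give the individual $v$ the weight $w_v=z^{(v)}(S_v)\e^{-z(0)}$. Then $w_v=\sum_jw_{vj}$, and each generation has expected total weight $Q=\E(z(0)\e^{-z(0)})$. We must show that $Q=0$.

Let $Q_k$ be the expected weight of the individuals of generation $k+1$ whose last step is short. As $t\e^{-t}\leq1-\e^{-t}$, we have for $|v|=k$
$$w_{vj}\leq\big(1-\exp(-z^{(vj)}(S_{vj}))\big)\prod_{|u|=k,\,u\neq v}\exp(-z^{(u)}(S_u)).$$
Given $\f_k$, the product is independent of the subtree of $v$, and its mean is at most $\exp(g(k\log2)-G_k(0))$. Thus
$$Q_k\leq\e^{g(k\log2)}\int_{[0,K]}\E\left(G_k(y)\e^{-G_k(0)}\right)\mu(\d y).$$
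The variable under the expectation is at most $1$, because $G_k(y)\leq G_k(0)$. By \eqref{Gn} and the inequality $\int z\,\d\mu\leq m(p_0)z(0)$, we get $\limsup_kQ_k\leq m(p_0)Q$.

Now call an individual of generation $n$ bad if fewer than $bn$ of its ancestral steps are short. We have $\E(w_v\mid\f_n)\leq g(S_v)$ for $|v|=n$. By the many-to-one formula, the expected weight of the bad individuals is at most
$$\E\left(D(\xi_n);\ \hbox{fewer than $bn$ of the first $n$ steps of $\xi$ are short}\right).$$
This tends to $0$ by the Cauchy--Schwarz inequality: $\E D(\xi_n)^2=O(n)$ by \eqref{poly}, and the event has exponentially small probability. Consequently $\liminf_nn^{-1}\sum_{k<n}Q_k\geq bQ$. So $bQ\leq m(p_0)Q$, and $Q=0$. \QED

\subsection{Existence and uniqueness at the Malthusian exponent}

\noindent{\it Existence.} We follow the truncation method of Liu \cite{Liu}; the bound \eqref{poly} allows us to handle infinitely many children. For $K\geq h$, recall $\theta_K$ and $Y_K$ from Section 3.1. Note that $\theta_K\uparrow\theta$ and $\P(Y_K>0)\geq\P(Y_h>0)>0$. Fix $0<\delta'<\delta\wedge\P(Y_h>0)$, and let $\ell_K$ be the Laplace transform of the multiple of $Y_K$ for which $\ell_K(1)=1-\delta'$. Lemma \ref{L5} applies to $g_K(x)=1-\ell_K(\e^{-\theta_Kx})$, so
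$$g_K(x)\leq C\e^{-\theta x}(1+|x|)^{1/2},\qquad x\leq2K.$$
Along a subsequence, $\ell_K$ converges locally uniformly on $(0,\infty)$ to the Laplace transform $\ell$ of a sub-probability measure. We have $\ell(1)=1-\delta'$, and the bound gives $\ell(0+)=1$.

The sum $\sum_j\e^{-\theta S_j}(1+S_j)^{1/2}$ has a finite mean. By dominated convergence we may therefore pass to the limit in $g_K=\T_Kg_K$, and get $\ell(q)=\E\prod_j\ell(qy_j^\theta)$. Apply the last assertion of Lemma \ref{L2} with $\theta$ in place of $\beta$. It yields a non-zero cascade with $z(-y)\leq\e^{\theta y}z(0)$ for $y\geq0$. Its measure in Proposition \ref{P2}, for $x=0$, is then carried by $\{\theta\}$. So $V=z(0)$ is $\theta$-additive, and it is non-zero since $\E\e^{-V}=1-\delta'$.

\medskip
\noindent{\it Uniqueness.} Let $V$ be a non-zero $\theta$-additive variable, scaled so that $\E(1-\e^{-V})\leq\delta$. For the cascade $\e^{-\theta x}V$, the function $D$ is positive, and nondecreasing by concavity. Put $M_n=\sum_{|v|=n}L_v^\theta$ and fix $\varepsilon\in(0,1/12]$. Then $G_n(0)\to V$ a.s., and
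\begin{equation}\label{sand}
D(n\log2)M_n\leq G_n(0)\leq D(n^{1+\varepsilon/2})M_n+\Delta_n,
\end{equation}
where $\Delta_n$ is the contribution to $G_n(0)$ of the $v$ with $S_v>n^{1+\varepsilon/2}$. By \eqref{poly} with $\gamma$ small enough,
$$\E\Delta_n=\E\left(D(\xi_n);\,\xi_n>n^{1+\varepsilon/2}\right)\leq C_\gamma\,n^{1-(1+\varepsilon/2)(1-2\gamma)}\longrightarrow0.$$
Take $n=\lceil4x/(a\log2)\rceil$, with $x$ as in the last claim of Lemma \ref{L4}. For large $x$ we have $n^{1+\varepsilon/2}\leq x^{1+\varepsilon}$, so Lemma \ref{L5}(ii) gives
$$D(n^{1+\varepsilon/2})\leq\e^{C\varepsilon}D(n\log2).$$
This holds along an infinite sequence of integers $n$ which does not depend on $V$, with $C$ independent of $\varepsilon$.

Let $\widetilde V$ be a second such variable, with function $\widetilde D$. After possibly exchanging the two, $\widetilde D(n\log2)/D(n\log2)$ converges along a subsequence to some $t\in[0,1]$. Applying \eqref{sand} to both variables yields
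$$\e^{-C\varepsilon}tV\leq\widetilde V\leq\e^{C\varepsilon}tV\qquad\hbox{a.s.}$$
In particular $t>0$. As $t$ is deterministic and $\varepsilon$ is arbitrarily small, $V$ and $\widetilde V$ are proportional.

\medskip
\noindent{\it Conclusion.} By Theorem \ref{T1}(i), solutions exist if $\beta>\theta$ and do not if $\beta<\theta$. Let $\beta=\theta$, and suppose that the event $\Omega_k=\{V>1/k,\ \sum_nM_n\leq k\}$ has positive probability for some $k$. By \eqref{poly} and \eqref{sand}, $\E(M_n;\Omega_k)\geq n^{-1/2}$ for all large $n$. This contradicts $\sum_n\E(M_n;\Omega_k)\leq k$. So $\sum_nM_n=\infty$ a.s.\ on $\{V>0\}$, and $A=\infty$ there by Lemma \ref{L1}. Thus there is no solution.

Finally let $\beta>\theta$, and let $Z$ correspond to a solution. By Theorem \ref{T1}(ii) and Lemma \ref{L6}, each $Z(q)$ is $\theta$-additive. Hence $Z(q)=\rho(q)V$ for a deterministic Bernstein function $\rho$, and \eqref{rep} gives the stated form of $\rho$. Conversely, every such $\rho$ yields a solution by Theorem \ref{T1}(ii). \QED

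\section{Proof of Theorem \ref{T3}}

In the example, a rare dislocation of type $k$ produces a very large number $N_k$ of tiny pieces. The probability of type $k+1$ is slightly larger than $1/N_k$. The dislocations of type $k+1$ which matter then descend from those of type $k$, and a law of large numbers links one scale to the next.

\subsection{The dislocation measure}

We may assume $\omega\geq1$. Set $b_0=3$ and $\pi_1=1/4$. Given $b_{k-1}$ and $\pi_k$, choose $b_k>b_{k-1}$ and put
$$N_k=\left\lceil\frac{6b_{k-1}\e^{b_k}\log b_k}{\pi_kb_k}\right\rceil,\qquad f_k=N_k\e^{-b_k},\qquad\varepsilon_k=\pi_kf_k,\qquad\pi_{k+1}=\frac{8^k}{N_k}.$$
We take $b_k$ so large that $f_k\leq1/2$, $\pi_{k+1}\leq2^{-k-2}$, $\varepsilon_k\leq\varepsilon_{k-1}/2$ if $k\geq2$, and
\begin{equation}\label{par}
6b_{k-1}\frac{\log b_k}{b_k}\leq\varepsilon_k\leq7b_{k-1}\frac{\log b_k}{b_k},\qquad\frac{4\cdot8^k\,\e^{b_1+\cdots+b_{k-1}}}{b_k}\leq2^{-k},
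\end{equation}
\begin{equation}\label{env}
2\varepsilon_k\leq\omega(y)\,y^{-1}\log y\qquad\hbox{for }3\leq y\leq b_k.
\end{equation}
To see that \eqref{env} can be achieved, choose $Y\geq3$ such that $\omega\geq14b_{k-1}$ on $[Y,\infty)$. The inequality holds on $[Y,b_k]$ because $y^{-1}\log y$ decreases, and on $[3,Y]$ once $b_k$ is large. We also take $b_1/\log2$ irrational.

Let $\x_0=(1/2,1/2,0,\ldots)$. For $k\geq1$, let $\x_k$ consist of two pieces of mass $(1-f_k)/2$ and $N_k$ pieces of mass $\e^{-b_k}$. We give {\it rank} $0$ to the two large pieces of each $\x_k$, and rank $k$ to the small ones. Define
$$\nu=\sum_{k\geq0}\pi_k\delta_{\x_k},\qquad\pi_0=1-\sum_{k\geq1}\pi_k\geq\frac12.$$
With $c=0$, the fragmentation is conservative and non-geometric. For $b_{k-1}\leq y<b_k$ we have $\overline\Pi(y)=\sum_{j\geq k}\varepsilon_j\leq2\varepsilon_k$, so \eqref{env} gives the required bound on the tail.

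\subsection{Construction of the variables $V_p$}

In this section we use the ordinary genealogical tree, in which all the pieces of a dislocation are children of the dislocated fragment. The vertex $v$ has mass $L_v$ and splits according to $\x_{\tau_v}$, where the types $\tau_v$ are i.i.d.\ with law $(\pi_k)$. Let ${\mathcal U}_k$ be the set of vertices reached from the root through pieces of rank less than $k$ only, the root included. Fix $p>1$ and set, for $k\geq1$,
$$\Sigma_k=\sum_{v\in{\mathcal U}_k}L_v^p\ind_{\{\tau_v=k\}},\qquad B_k=\sum_{v\in{\mathcal U}_k}L_v^p\ind_{\{\tau_v=k+1\}}.$$
Each generation has total mass $1$ and $L_v\leq2^{-|v|}$, so $\Sigma_k\leq\Gamma:=(1-2^{1-p})^{-1}$. Also $\Sigma_k>0$ a.s., since every type occurs in the infinite binary tree of pieces of rank $0$. Considering the root alone gives $\sigma_k:=\E\Sigma_k\geq\pi_k$. Put
$$a_k=N_k\sigma_{k+1}\e^{-pb_k}\geq\e^{-pb_k},\qquad c_k=a_1\cdots a_{k-1}.$$

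\begin{lemma}\label{L7} The sequence $\Sigma_k/c_k$ converges a.s.\ to a limit $V_p\in(0,\infty)$.
\end{lemma}

\proof Let ${\mathcal L}_k$ be the set of children of rank $k$ of the vertices of ${\mathcal U}_k$. Decomposing at the first piece of rank $k$, we get
$$\Sigma_{k+1}=B_k+\sum_{u\in{\mathcal L}_k}L_u^p\,\Sigma_{k+1}^{(u)}.$$
Given ${\mathcal U}_k$ and the types of its vertices, the $\Sigma^{(u)}_{k+1}$ for $u\in{\mathcal L}_k$ are i.i.d., with mean $\sigma_{k+1}$ and variance at most $\Gamma\sigma_{k+1}$. Moreover
$$\sum_{u\in{\mathcal L}_k}L_u^p=N_k\e^{-pb_k}\Sigma_k,\qquad\sum_{u\in{\mathcal L}_k}L_u^{2p}\leq N_k\e^{-2pb_k}\Sigma_k^2.$$
Therefore
\begin{equation}\label{rec}
\frac{\Sigma_{k+1}}{c_{k+1}}=(1+\delta_k)\frac{\Sigma_k}{c_k}+\frac{B_k}{c_{k+1}},\qquad\hbox{where}\quad\E\delta_k^2\leq\frac{\Gamma}{N_k\sigma_{k+1}}\leq\Gamma8^{-k}.
\end{equation}
In particular $\sum|\delta_k|<\infty$ a.s.

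We bound $B_k$ by a fractional moment. Let $s=s_k=1-\varepsilon_k/(2b_{k-1})\in(0,1)$. In one dislocation of a unit mass, the pieces of rank less than $k$ have masses at least $\e^{-b_{k-1}}$, and their expected total mass is at most $1-\varepsilon_k$. The expected sum of their $s$-th powers is thus at most $\e^{(1-s)b_{k-1}}(1-\varepsilon_k)\leq\e^{-\varepsilon_k/2}$. Since $s/p<1$, summing over the generations gives
$$\E B_k^{s/p}\leq\frac{\pi_{k+1}}{1-\e^{-\varepsilon_k/2}}\leq\frac{4\pi_{k+1}}{\varepsilon_k}\leq\frac{4\cdot8^k\e^{-b_k}}{\varepsilon_k^2}\leq4\cdot8^kb_k^2\,\e^{-b_k}.$$
By \eqref{par}, $(1-s)b_k\geq3\log b_k$, so that
$$c_{k+1}^{-s/p}\leq\e^{s(b_1+\cdots+b_k)}\leq b_k^{-3}\,\e^{b_1+\cdots+b_k}.$$
The second condition in \eqref{par} now yields $\E(B_k/c_{k+1})^{s_k/p}\leq2^{-k}$. So $\sum_k(B_k/c_{k+1})^{s_k/p}$ is a.s.\ finite, and hence so is $\sum_kB_k/c_{k+1}$.

It follows from \eqref{rec} that $\Sigma_k/c_k$ converges to a finite limit. For $k$ large, this limit is at least $(\Sigma_k/c_k)\prod_{j\geq k}(1+\delta_j)>0$. \QED

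We can now complete the proof of Theorem \ref{T3}. For every $k>\tau_\varnothing$, all the children of the root belong to ${\mathcal U}_k$, so $\Sigma_k=\sum_{|v|=1}L_v^p\Sigma_k^{(v)}$. This sum has finitely many terms, and Lemma \ref{L7} gives
$$V_p=\sum_{|v|=1}L_v^pV_p^{(v)}\qquad\hbox{a.s.}$$
The same identity holds for $p=1$ if $V_1$ is any nonnegative constant. Also $A=T+\sum_{|v|=1}L_v^\beta A^{(v)}$, where the first dislocation time $T$ is a standard exponential variable, independent of $\tau_\varnothing$ and of the subtrees.

Let $\beta>1$ and $1\leq p\leq\beta$. The function $\ell(q)=\E\exp(-qA-q^{p/\beta}V_p)$ is the Laplace transform of a probability measure, and the two identities give
$$(1+q)\ell(q)=\int\nu(\d\x)\prod_i\ell(qx_i^\beta).$$
This is \eqref{E} for $f(a)=\e^{-qa}$. Finally, conditioning on the first $n$ generations as in Lemma \ref{L2} shows that
$$\prod_{|v|=n}\ell(qL_v^\beta)\longrightarrow\exp(-q^{p/\beta}V_p)\qquad\hbox{a.s.}$$
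So $\ell$ determines the random function $q\mapsto q^{p/\beta}V_p$. As $V_p>0$ for $p>1$, the solutions with $1<p\leq\beta$ differ from each other and from all those with $p=1$. \QED

\end{document}
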